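\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\pay}{\mathit{pay}}
\newcommand{\pa}{\mathit{par}}
\newcommand{\val}{\mathit{val}}
\newcommand{\types}{\mathit{types}}
\newcommand{\br}{\mathit{br}}
\newcommand{\up}{{\uparrow}}
\newcommand{\wt}{\triangleright}
\newcommand{\msou}{MSO+U$^{\mathrm{fin}}$}

\title{Typing recursive unboundedness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The B\"ohm tree of a $\lambda Y$-term records the executions of a
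higher-order program. We study properties of these trees given by
alternating parity automata that may demand arbitrarily large counts
infinitely often along a run. Such automata express all of monadic
second-order logic, and also properties beyond its extensions known to
be decidable on these trees. We give an intersection type system that is
sound and complete for them, and prove that typability is decidable. We
also prove that counting along the worst path is undecidable already at
order $2$. This settles the model-checking problem for unsafe recursion
schemes against alternating B-automata.
\end{abstract}

\section{Introduction}

Some requirements on a program ask for a bound without naming it. For
instance, one may require that in each execution the time spent waiting
for an answer stays bounded, with a bound depending on the execution. A
counterexample is an infinite execution with longer and longer waits. We
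present a type discipline for higher-order programs that detects such
behaviours, in combination with arbitrary regular conditions.

Programs are represented by terms of the simply typed
$\lambda Y$-calculus, and their executions by the branches of the
B\"ohm tree. Salvati and Walukiewicz~\cite{SW17} associate with each weak
alternating automaton a decidable type system, in which a closed term has
type $q$ exactly when its B\"ohm tree is accepted from the state $q$.
This covers weak monadic second-order logic. Type systems and models are
also known for full monadic second-order logic
(MSO)~\cite{KO09,TO14,GM15,SW15}.

Unboundedness cannot be expressed in MSO. The strongest logics that
express it and are known to be decidable for all terms are
\msou~\cite{Par20b} and WMSO+U$_{\mathrm{tup}}$~\cite{BP24}. Both are
\emph{stratified}: a formula is evaluated in a fixed number of rounds,
and each round marks the nodes that pass a regular test or an
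unboundedness test. The existence of an execution with unbounded waits
has a recursive form. It says that one can find arbitrarily long waits,
after each of which \emph{the same property} holds again.

We capture this recursion with \emph{U-parity automata}. These are
alternating parity automata that can open a \emph{zone}. An opponent
names a number $m$, the automaton must produce a finite piece of run with
at least $m$ payments on each counter, and the run then goes on. The
paper has two main contributions.
\begin{itemize}
\item A type system for U-parity automata that is sound and complete for
  all $\lambda Y$-terms (Theorem~\ref{thm:main}). Each simple type has
  finitely many refinements, and typability has finite certificates. For
  a fixed number of counters, it is decidable in $n$-fold exponential
  time at order $n$, as for parity automata. The automata recognize
  properties that are not stratified (Proposition~\ref{prop:strict}).
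\item A limit to such results. Our automata add up the payments of a
  whole zone. If one takes instead the minimum over its paths, the
  problem becomes undecidable, with one counter and terms of order $2$
  (Theorem~\ref{thm:undec}). In particular, the theorem of~\cite{SW17}
  does not extend from weak MSO to weak cost MSO.
\end{itemize}
For example, it is decidable whether some infinite execution has
unbounded waits, and undecidable whether some infinite execution has
bounded waits.

The extra expressive power has a price. The derivations of~\cite{SW17}
are finite trees with local fixpoint rules, and they come with a
denotational model. Ours are subject to a global parity condition, as
in~\cite{KO09,GM15}, and we do not construct a model.
\medskip

\emph{Related work.} Decidability of MSO on these trees is due to
Ong~\cite{Ong06}. Recording ranks in assumptions comes from Kobayashi and
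Ong~\cite{KO09}. Reading such information off a run of the Krivine
machine comes from Salvati and Walukiewicz~\cite{SW14}. The views we use
are variants of those of game semantics.

Clemente, Parys, Salvati and Walukiewicz~\cite{CPSW16} decided
simultaneous unboundedness by removing one order at a time, each time
keeping a few paths with many productive side branches.
Parys~\cite{Par20a} turned this idea into a type system with flags and
markers. Our Lemma~\ref{lem:select} is a version of their argument, and
our linear assumptions do the work of his markers. A simpler system with
productivity flags is proved complete for safe terms in~\cite{BPW22}.
These works treat one unboundedness test. The new difficulty here is that
a run contains infinitely many tests, and that an argument must be typed
before the opponent names the numbers for the tests in which it is used.
Games in which a player names a number appear in~\cite{CG16,KK22}.

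Barozzini, Clemente, Colcombet and Parys~\cite{BCCP} decided acceptance
by alternating B-automata for \emph{safe} recursion schemes, and asked
whether safety can be dropped. Theorem~\ref{thm:undec} shows that it
cannot. The proof stores ground terms inside closures. Uezato~\cite{Uez26}
uses this ability of unsafe schemes to generate word languages that are
not context-sensitive.
\medskip

\emph{Organization of the paper.} Section~\ref{sec:prelim} defines the
calculus and the automata. Section~\ref{sec:types} gives the type system
and states the main theorem. Section~\ref{sec:runs} studies runs of the
Krivine machine, and Section~\ref{sec:proof} uses them to prove the
theorem. Section~\ref{sec:limits} contains the separation and
undecidability results.

\section{Preliminaries}\label{sec:prelim}

We first set up notation for terms. We then define our automata, and
recall the machine that computes B\"ohm trees.

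Simple types are built from $o$ with $\to$. We put $\ord(o)=0$ and
$\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. Over a finite ranked signature,
the simply typed \emph{terms} are
\[ M ::= x \mid \lambda x.M \mid MN \mid Yx.M \mid a(M_1,\dots,M_r). \]
In $Yx.M$, the variable $x$, the body and the whole term have the same
type. A constant takes arguments of type $o$ and returns type $o$. This is
the usual calculus with constants and $Y$ written in $\eta$-expanded form;
the undefined term is $Yx.x$. The \emph{order} of a term is the largest
order of the type of a subterm. We assume neither safety nor homogeneity.

Reduction consists of $\beta$ and $Yx.M\to M[x:=Yx.M]$. Let $M$ be closed
of type $o$. If $M$ reduces to $a(M_1,\dots,M_r)$, its \emph{B\"ohm tree}
$\BT(M)$ has root $a$ and subtrees $\BT(M_i)$. Otherwise it is a leaf
$\Omega$. These are the trees generated by recursion schemes~\cite{SW16}.

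\paragraph{U-parity automata.}
An automaton with $k\ge1$ counters is a tuple $\Aa=(Q,\delta,\rho,\pay)$.
The finite set $Q$ is partitioned into \emph{ordinary}, \emph{opening} and
\emph{counting} states. Every state has a \emph{rank} $\rho(q)\in\Nat$,
which is $1$ unless $q$ is ordinary. It has a \emph{payment}
$\pay(q)\in\{0,1\}^k$, which is $0$ unless $q$ is counting. For $a$ of
arity $r$, $\delta(q,a)$ is a set of \emph{transitions}, each of which is
a set of \emph{moves} $(i,q')\in\{1,\dots,r\}\times Q$.

\begin{defi}\label{def:run}
A \emph{run} on a tree from a non-opening state $q_0$ is a tree labelled
with pairs of a position and a state, with root $(\varepsilon,q_0)$.
Consider a node $(z,q)$. If $z$ is labelled $\Omega$, the node is a leaf
and $\rho(q)$ must be even. If $z$ is labelled $a$, the node chooses a
transition in $\delta(q,a)$. Each of its moves $(i,q')$ yields one child
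$(zi,q')$ if $q'$ is not opening. If $q'$ is opening, it yields one such
child for each \emph{index} $m\ge1$.

The \emph{zones} are the components left after deleting the edges that
lead to non-counting states. A zone is \emph{open} if its root has an
index. Its \emph{gain} is the sum of the payments of its nodes. The run
is \emph{accepting} if:
\begin{itemize}
\item on each infinite path the largest rank seen infinitely often is
  even, and
\item a zone whose root has index $m$ has gain at least $m$ in every
  coordinate.
\end{itemize}
\end{defi}

An open zone is finitely branching and has only rank $1$, so in an
accepting run it is finite. Automata with only ordinary states are the
alternating parity automata. They include the weak automata
of~\cite{SW17}, with the same treatment of $\Omega$.

\begin{exa}\label{ex:aut}
Take $k=1$, an ordinary state $\mathsf r$ of rank $2$, an opening state
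$\mathsf n$, and counting states $\mathsf s,\mathsf g$ paying $0$ and $1$.
Each transition has a single move, to any child. On every letter we allow
$\mathsf r\to\mathsf n$, $\mathsf g\to\mathsf r$, and the moves from
$\mathsf n$ or $\mathsf s$ to $\mathsf s$ or $\mathsf g$. On the letter
$a$ we also allow $\mathsf g\to\mathsf g$. A zone of gain $m$ crosses
$m-1$ consecutive $a$'s. So a tree is accepted from $\mathsf r$ iff some
infinite branch has arbitrarily long blocks of $a$'s.
\end{exa}

\paragraph{The Krivine machine.}
A \emph{closure} is a pair $(N,\eta)$, where the \emph{environment} $\eta$
maps variables to closures. A configuration also has a stack $\alpha$ of
closures. The steps are
\begin{align*}
(NK,\eta,\alpha)&\to(N,\eta,(K,\eta)\alpha), &
(\lambda x.N,\eta,\kappa\alpha)&\to(N,\eta[x\mapsto\kappa],\alpha),\\
(Yx.N,\eta,\alpha)&\to(N[x:=Yx.N],\eta,\alpha), &
(x,\eta,\alpha)&\to(K,\eta',\alpha)\quad\text{if }\eta(x)=(K,\eta').
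\end{align*}
From $(M,\emptyset,\varepsilon)$ the machine computes
$\BT(M)$~\cite{SW14}. If the root is $\Omega$, it runs forever. If the
root is $a$, it reaches some $(a(M_1,\dots,M_r),\eta,\varepsilon)$, and
$(M_i,\eta,\varepsilon)$ computes the $i$-th subtree in the same way. We
take the bound variables of $M$ pairwise distinct. Then no renaming is
needed, and the number of terms met is at most the size of $M$.

\section{A type system for U-parity automata}\label{sec:types}

Fix an automaton $\Aa$. A typing judgment will carry a \emph{weight} in
$\Nat^k$, a lower bound on what the term contributes to the current zone.
Types will carry only \emph{flags} $f\in\{0,1,\omega\}^k$, where $\omega$
means ``as much as required''. We write $f[m]$ for $f$ with each $\omega$
replaced by $m$. Vectors are compared coordinatewise.

A function may use its argument in two ways. A \emph{linear} use is
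promised to happen in the current zone, so its full weight can be counted
where the argument is passed. A \emph{shared} use may happen any number
of times, and contributes a flag where it happens. Accordingly,
$\types_o=Q$, and $\types_{A\to B}$ consists of the expressions
$(L,R)\to\tau$ where $\tau\in\types_B$ and
\begin{itemize}
\item $L$ is a multiset of at most $k(\ord(A)+1)$ elements of $\types_A$;
\item $R$ is a set of triples $(p,f,\sigma)$, with $p$ a rank of $\Aa$,
  $f$ a flag, and $\sigma\in\types_A$.
\end{itemize}
Every $\types_A$ is finite. The rank $\rho(\tau)$ is that of the state at
the end of $\tau$.

A \emph{judgment} has the form $\Gamma;\Delta\vdash N:\tau\wt w$, where
$w\in\Nat^k$, and $w=0$ unless $\rho(\tau)=1$. Here $\Delta$ is a multiset
of linear assumptions $x:\sigma$, and $\Gamma$ maps variables to pairs
$(p,R)$. The number $p$ is the largest rank seen since the variable was
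bound. We obtain $\Gamma\up p'$ by replacing each $p$ with $\max(p,p')$.
We write $x:L$ for the multiset of all $x:\sigma$ with $\sigma\in L$.

\begin{figure}[tb]\small
\[
\frac{\Gamma(x)=(p,R)\quad (p,f,\tau)\in R\quad w\le f}
     {\Gamma;\emptyset\vdash x:\tau\wt w}\ (\mathit{Sh})
\qquad
\frac{\Gamma(x)=(1,R)}{\Gamma;[x:\tau]\vdash x:\tau\wt0}\ (\mathit{Lin})
\]
\[
\frac{\Gamma[x\mapsto(\rho(\tau),R)];\Delta+(x:L)\vdash N:\tau\wt w'
      \qquad x\text{ not in }\Delta\qquad w\le w'}
     {\Gamma;\Delta\vdash\lambda x.N:(L,R)\to\tau\wt w}\ (\mathit{Abs})
\]
\[
\frac{\Gamma;\Delta\vdash N[x:=Yx.N]:\tau\wt w'\qquad w\le w'}
     {\Gamma;\Delta\vdash Yx.N:\tau\wt w}\ (Y)
\]
\[
\frac{\begin{array}{c}
 \Gamma;\Delta_0\vdash N:([\sigma_1,\dots,\sigma_l],R)\to\tau\wt w_0
 \qquad
 \Gamma\up1;\Delta_i\vdash K:\sigma_i\wt w_i\quad(1\le i\le l)\\
 \Gamma\up p;\emptyset\vdash K:\sigma\wt f\quad((p,f,\sigma)\in R)
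 \qquad w\le w_0+\dots+w_l
 \end{array}}
 {\Gamma;\Delta_0+\dots+\Delta_l\vdash NK:\tau\wt w}\ (\mathit{App})
\]
\[
\frac{\begin{array}{c}
 S\in\delta(q,a)\qquad w\le\pay(q)+\sum w_{i,q'}\\
 \Gamma\up1;\Delta_{i,q'}\vdash N_i:q'\wt w_{i,q'}
   \quad((i,q')\in S,\ q'\text{ counting})\\
 \Gamma\up\rho(q');\emptyset\vdash N_i:q'\wt f_{q'}
   \quad((i,q')\in S,\ q'\text{ not counting})
 \end{array}}
 {\Gamma;\sum\Delta_{i,q'}\vdash a(N_1,\dots,N_r):q\wt w}\ (\mathit{Con})
\]
\caption{The typing rules. The flag $f_{q'}$ is $(\omega,\dots,\omega)$ if
$q'$ is opening and $0$ if $q'$ is ordinary.}\label{fig:rules}
\end{figure}

The rules are in Figure~\ref{fig:rules}. A \emph{flagged} premise,
displayed with a flag $f$ in place of a weight, stands for the family of
premises with weights $f[m]$, $m\ge1$. The other typing premises are
\emph{additive}. A premise displayed with $\Gamma\up p$ has \emph{colour}
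$p$; the colour of any other premise is the rank of its type.

A \emph{derivation} is a possibly infinite tree built with the rules, in
which the largest colour occurring infinitely often on each infinite
branch is even. This condition ignores finite prefixes, so derivations for
subterms can be found separately and then combined.

\begin{thm}\label{thm:main}
Let $\Aa$ be a U-parity automaton, $q$ a non-opening state, and $M$ a
closed term of type $o$. Then
\[ \emptyset;\emptyset\vdash M:q\wt0\ \text{ is derivable}
   \qquad\text{iff}\qquad \Aa\text{ accepts }\BT(M)\text{ from }q. \]
These conditions are decidable. For fixed $k$ and $n\ge1$, and terms of
order at most $n$, they are decidable in $n$-fold exponential time.
\end{thm}

For parity automata on schemes of order $n$, this time bound is known to
be optimal~\cite{Ong06}. The theorem also combines with the reflection
theorem of Parys~\cite{Par20b}. From a scheme and an \msou\ sentence, that
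theorem computes a scheme for the same tree with each node marked by the
truth of the sentence in its subtree. So acceptance stays decidable for
U-parity automata that may test such sentences at any node.

\begin{exa}
Take the automaton of Example~\ref{ex:aut}. Let $A=\lambda z.a(z)$,
$E=\lambda z.h(hz)$, and
\[ F=YF.\,\lambda h.\ \br\bigl(h(b(FA)),\,FE\bigr). \]
A branch of $\BT(FA)$ chooses some $j$, reads $a^{2^j}b$, and starts
again. Let $\sigma=([\mathsf g],\emptyset)\to\mathsf g$. We have
$A:\sigma\wt1$. We also have $E:\sigma\wt1$ when one occurrence of $h$ is
shared with flag $1$, whether the other is shared or linear. Put
\[ \theta_q=([\sigma],\{(1,1,\sigma)\})\to q\quad(q=\mathsf n,\mathsf s),
   \qquad \theta_{\mathsf r}=(\emptyset,\{(2,1,\sigma)\})\to\mathsf r. \]
Going left at $\br$ derives $F:\theta_q\wt0$ from
$F:\theta_{\mathsf r}\wt0$. Going right derives $F:\theta_q\wt m+1$ from
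$F:\theta_{\mathsf s}\wt m$; the extra unit comes from the linear premise
for $E$. Going right also derives $F:\theta_{\mathsf r}\wt0$ from the
judgments $F:\theta_{\mathsf n}\wt m$ for all $m$. Every infinite branch
of this derivation returns to $\mathsf r$ infinitely often. Hence
$FA:\mathsf r\wt0$ is derivable.
\end{exa}

\section{Runs of the Krivine machine}\label{sec:runs}

A run follows the order of evaluation, while a derivation follows the
syntax. In this section we pass from one to the other, one order at a
time. Fix a closed term $M$ of type $o$ and order at most $n\ge1$.

A \emph{machine run} from $q$ is a tree labelled with pairs of a
configuration and a state, with root $((M,\emptyset,\varepsilon),q)$. A
\emph{constant node}, with configuration
$(a(M_1,\dots,M_r),\eta,\varepsilon)$, chooses a transition. Its children
are as in Definition~\ref{def:run}, with configurations
$(M_i,\eta,\varepsilon)$. Any other node has one child, with the next
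configuration and the same state. Only constant nodes pay, and only edges
leaving constant nodes are deleted to form zones. Acceptance is defined as
before.

A diverging computation is an infinite path of constant rank. So $\Aa$
accepts $\BT(M)$ from $q$ iff there is an accepting machine run from $q$.
Its open zones are again finite. From now on, ``run'' means machine run.

\subsection{Views}

Write $\bar v$ for the parent of $v$. We distinguish closures by the
application node that creates them. The child $u$ of a variable node is an
\emph{entry} of the closure that has just been looked up. Its \emph{order}
is the order of the type of this closure. We write $c(u)$ for the node
that created the closure, and $b(u)$ for the $\lambda$-node that popped it.

Between $c(u)$ and $b(u)$ the run does not branch and the state does not
change. Hence $b(u)$ depends only on the closure. The nodes after $c(u)$,
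up to and including $b(u)$, have the closure on their stack. So the types
of their terms have order greater than the order of $u$.

For $0\le j\le n$, let $\pa_j(v)=c(v)$ if $v$ is an entry of order less
than $j$, and $\pa_j(v)=\bar v$ otherwise. The \emph{$j$-view} of $v$ is
\[ V_j(v)=\{v,\ \pa_j(v),\ \pa_j(\pa_j(v)),\ \dots\}. \]
Thus $V_0(v)$ is the path to $v$ in the run. All entries have order less
than $n$. So the environment of $v$ is that of $\pa_n(v)$, updated if
$\pa_n(v)$ is a $\lambda$-node. It follows that if $\bar u$ is the
variable $x$, then $b(u)$ is the last $\lambda x$-node of $V_n(\bar u)$.

\begin{lem}\label{lem:stack}
For $j<n$ we have $V_{j+1}(v)\subseteq V_j(v)$. If $v$ is an entry of
order $j$, then $b(v)$ and $c(v)$ belong to $V_{j+1}(\bar v)$.
\end{lem}
\begin{proof}
We use induction on the depth of $v$, for all $j$ at once. If $v$ is not
an entry of order $j$, then $\pa_{j+1}(v)=\pa_j(v)$ and the hypothesis
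applies. Otherwise $b(v)\in V_n(\bar v)\subseteq V_{j+1}(\bar v)$. The
entries after $c(v)$ and up to $b(v)$ have order at least $j+1$, so
$\pa_{j+1}$ follows the run from $b(v)$ back to $c(v)$. Hence
$c(v)\in V_{j+1}(\bar v)$, and
$V_{j+1}(v)\subseteq\{v\}\cup V_{j+1}(\bar v)\subseteq V_j(v)$.
\end{proof}

So the $(j+1)$-view changes like a stack when we move from $\pa_j(v)$ to
$v$. If $v$ is an entry of order $j$, the nodes after $c(v)$ are popped,
and $b(v)$ is among them. Then, in all cases, $v$ is pushed. A popped node
never returns as we continue downwards.

A \emph{$j$-chain} is an infinite sequence $v_0,v_1,\dots$ starting at the
root, with $\pa_j(v_{i+1})=v_i$.

\begin{lem}\label{lem:chain}
Every infinite path from the root contains an $n$-chain as a subsequence.
\end{lem}
\begin{proof}
The path is a $0$-chain. Given a $j$-chain, follow the stack $V_{j+1}$
along it. The root is never popped. Suppose that $v$ is never popped. The
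node just after $v$ on the stack can only be replaced by an entry $u$ of
order $j$ with $c(u)=v$. Such an entry needs $b(u)$ to be on the stack,
and pops it, so this happens at most once. Thus some $v'$ with
$\pa_{j+1}(v')=v$ is never popped. This gives a $(j+1)$-chain.
\end{proof}

\subsection{Choosing the linear entries}

Our types allow only a few linear uses of each closure. We show that this
is enough to see many payments.

For a set $\Lambda$ of entries, let $T_\Lambda$ be the tree in which the
parent of $v$ is $c(v)$ if $v\in\Lambda$, and $\bar v$ otherwise. A node
is \emph{$j$-clean} if every entry of order less than $j$ on its path from
the root in $T_\Lambda$, itself included, belongs to $\Lambda$. The
\emph{$j$-anchor} of a node is the last $j$-clean node on this path. For
an entry $u$, let $P_j(u)$ be the part of $V_j(\bar u)$ strictly after
$b(u)$. It runs from the child of $b(u)$ to $\bar u$.

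\begin{lem}\label{lem:select}
For each $d$ there is a nondecreasing unbounded function $g$ with the
following property. Let $F$ be a finite ancestor-closed set of nodes, each
having at most $d$ children in $F$. Let $Z_1,\dots,Z_k\subseteq F$ have
size at least $m\ge1$. Then there is a set of entries $\Lambda\subseteq F$
such that:
\begin{enumerate}
\item if $u\in\Lambda$, every entry in $P_n(u)$ is in $\Lambda$;
\item a closure of order $j$ has at most $k(j+1)$ entries in $\Lambda$;
\item the nodes of each $Z_i$ have at least $g(m)$ distinct $n$-anchors.
\end{enumerate}
\end{lem}
\begin{proof}
We work inside $F$. Put $D=d+kn+1$, $g_0(m)=m$, and
$g_{j+1}(m)=\log_D\max(1,g_j(m))$. We construct sets $\Lambda_j$ of
entries of order less than $j$ such that:
\begin{itemize}
\item[(a)] if $u\in\Lambda_j$, every entry of order less than $j$ in
  $P_j(u)$ is in $\Lambda_j$;
\item[(b)] every node lies in $P_j(u)$ for at most $kj$ entries
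  $u\in\Lambda_j$;
\item[(c)] each $Z_i$ has at least $g_j(m)$ distinct $j$-anchors for
  $\Lambda_j$.
\end{itemize}
The sets $P_j(u)$ for the entries of one closure share their first node.
So (b) implies that a closure has at most $kj$ entries in $\Lambda_j$.
Step $j+1$ will add only entries of order $j$. Hence $\Lambda=\Lambda_n$
and $g=g_n$ will prove the lemma.

Start with $\Lambda_0=\emptyset$. Given $\Lambda_j$, write
$T=T_{\Lambda_j}$. A node has fewer than $D$ children in $T$. For each
$i$, mark the $j$-anchors of $Z_i$. Descend from the root, always to a
child with the most marks in its subtree, as long as this number is
positive. The resulting path $\pi_i$ ends in a marked, hence $j$-clean,
node. So $\pi_i$ is the $j$-view of this node.

Call the last node of $\pi_i$ on the $T$-path to $z$ the \emph{meet} of
$z$. Each step of $\pi_i$ divides the number of marks by at most $D$, and
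the number drops only at a meet of a marked node. A node has the same meet
as its anchor, because $\pi_i$ is $j$-clean. So the nodes of $Z_i$ have at
least $g_{j+1}(m)$ distinct meets.

The \emph{tracks} are $\pi_1,\dots,\pi_k$ and the $P_j(u)$ for
$u\in\Lambda_j$. A node lies on at most $k(j+1)$ tracks. All entries of
order less than $j$ on tracks are in $\Lambda_j$, so tracks are paths of
$T$. Define
\[ \Lambda_{j+1}=\Lambda_j\cup\{\text{entries of order $j$ on tracks}\}. \]

Follow the stack $V_{j+1}$ along a track $P$. If $P=P_j(u)$, then $b(u)$
is on top at the start. It is still on the stack at the end, since
$b(u)\in V_n(\bar u)\subseteq V_{j+1}(\bar u)$. So for either kind of
track, only nodes of $P$ are popped. An entry $v$ of order $j$ on $P$ pops
all of $P_{j+1}(v)$. Also $c(v)\in P$, because an application node cannot
be $b(u)$. If $P=P_j(u)$, the nodes of $P$ that are never popped form
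$P_{j+1}(u)$. All these sets $P_{j+1}(\cdot)$ are therefore disjoint
subsets of $P$. This proves (a) and (b) for $j+1$.

We have also shown that the tree $T'=T_{\Lambda_{j+1}}$ arises from $T$ by
replacing some parents with ancestors. Every entry of order at most $j$ on
$\pi_i$ is in $\Lambda_{j+1}$, so all nodes of $\pi_i$ are $(j+1)$-clean
for $\Lambda_{j+1}$. For $z\in Z_i$, let $I_z$ be the segment of $T$ from
the meet of $z$ to $z$. Let $y$ be the first node of $I_z$ on the
$T'$-path to $z$. Either $y$ is the meet, or $y$ is a new entry whose
parent in $T'$ lies on $\pi_i$. In both cases $y$ is $(j+1)$-clean, so the
new anchor of $z$ lies in $I_z$. Segments with distinct meets are
disjoint, which proves (c).
\end{proof}

\section{From runs to derivations and back}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. In both directions, an edge of the
derivation will correspond to a pair of nodes $\pa_n(v),v$ of the run. Its
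colour will satisfy the following condition:
\begin{quote}
$(*)$\quad the colour is the largest rank on the path from $c(v)$ to $v$
if $v$ is an entry, and the rank of $v$ otherwise.
\end{quote}
Then the colours along an $n$-chain satisfy the parity condition iff the
ranks along the path containing it do.

\subsection{Soundness}

\begin{lem}
If $\emptyset;\emptyset\vdash M:q\wt0$ is derivable, there is an accepting
run from $q$.
\end{lem}
\begin{proof}
We build the run from the root. To each node $v$ we attach an occurrence
$D(v)$ of a judgment in the derivation, so that $D(v)$ is a premise of
$D(\pa_n(v))$. When $v$ creates a closure, the rule $(\mathit{App})$ at
$D(v)$ assigns a pair $(L,R)$ to it. We say that $v$ issues a
\emph{ticket} of this closure for each premise that comes from $L$.

Let $v$ be labelled $((N,\eta,\kappa_1\dots\kappa_r),q')$. We maintain
that $D(v)$ is a judgment $\Gamma;\Delta\vdash N:\tau\wt w(v)$ where:
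\begin{itemize}
\item $\tau=(L_1,R_1)\to\dots\to(L_r,R_r)\to q'$, with $(L_i,R_i)$ the
  pair of $\kappa_i$;
\item $\Gamma(x)=(p,R)$, with $R$ taken from the pair of $\eta(x)$, and
  $p$ the largest rank on the path from the creation of $\eta(x)$ to $v$;
\item each $x:\sigma$ in $\Delta$ is matched with a ticket of $\eta(x)$
  whose premise has type $\sigma$.
\end{itemize}
At $(\mathit{Abs})$, the new assumptions are matched bijectively with the
tickets of the popped closure. Assumptions keep their tickets when
$\Delta$ is split.

At $(\mathit{Abs})$, $(Y)$ and $(\mathit{App})$, the child gets the first
premise. At $(\mathit{Con})$ we use the transition $S$ and its premises; a
child of index $m$ gets the weight $(m,\dots,m)$. Now let $v$ be a
variable node with child $u$. At $(\mathit{Lin})$, $D(u)$ is the premise
of the matched ticket, and we say that $u$ \emph{redeems} this ticket. At
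$(\mathit{Sh})$, $D(u)$ is a premise of $D(c(u))$ for the triple
$(p,f,\tau)$, with weight $f[m]\ge w(v)$. In both cases the rank read in
$\Gamma(x)$ is the largest rank from $c(u)$ to $u$. So the invariant and
$(*)$ hold. By Lemma~\ref{lem:chain}, the run satisfies the parity
condition.

Let $Z$ be an open zone, with root $s$ of index $m$. It is finite. We
claim that every ticket issued in $Z$ is redeemed in $Z$. The tickets
\emph{pending} at $v$ are those of the $\Delta$ of $D(v)$, those of the
closures on the stack and, recursively, those of the $\Delta$ of the
premise of a pending ticket. A new ticket is pending at the child of the
node issuing it. Each rule either redeems a pending ticket or leaves it
pending at a child in $Z$. Indeed, $(\mathit{Sh})$ has empty $\Delta$,
$(\mathit{Lin})$ redeems its only assumption, and $(\mathit{Con})$ has an
empty stack and passes $\Delta$ to counting states. The other three rules
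only redistribute tickets. As $Z$ is finite, the claim follows.

For $v\in Z$, the rule at $D(v)$ bounds $w(v)$ by the sum of the payment
of $v$, the weights of the tickets it issues, and the weights of its
children in $Z$ that redeem no ticket. Summing over $Z$ and cancelling
gives
\[ w(s)+\sum_{u\in Z\text{ redeems a ticket}}w(u)\ \le\
   \mathit{gain}(Z)+\sum_{t\text{ issued in }Z}w(t). \]
By the claim, the left sum is at least the right one. So
$\mathit{gain}(Z)\ge w(s)=(m,\dots,m)$.
\end{proof}

\subsection{Completeness}

Fix an accepting run from $q$. We give weights to its nodes, then types,
and then check the rules.

\paragraph{Weights.}
Let $s_1,s_2,\dots$ be the children of a node $s$ for one opening move.
Let $e$ be the number of nodes on the path from the root to $s$. Apply
Lemma~\ref{lem:select} to the union of this path and the zone $Z$ of
$s_m$. Take for $Z_i$ the nodes of $Z$ that pay on counter $i$, and for
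$d\ge1$ a bound on the size of transitions.

An entry $u\in\Lambda$ is \emph{linear} if $c(u)\in Z$. We do this for
every open zone, and call all other entries of the run \emph{shared}. If
$u$ is linear, then $P_n(u)$ lies in $Z\setminus\{s_m\}$. Every entry $v$
in $P_n(u)$ is linear: it is in $\Lambda$, and $c(v)=\pa_n(v)$ comes after
$b(u)$.

Let $T$ be the tree on $Z$ in which each linear entry $u$ has parent
$c(u)$, and other nodes keep their parents. Deleting the edges into shared
entries cuts $T$ into \emph{blocks}. A node \emph{counts for $i$} if it
pays on $i$, or if its child is a shared entry whose $T$-subtree contains
a node paying on $i$. Put $h_s(m)=(g(m)-e)/(kne+1)$, which tends to
infinity with $m$.

\begin{lem}\label{lem:head}
For each $i$, some block has at least $h_s(m)$ nodes that count for $i$,
and is rooted at $s_m$ or at an entry of a closure created above $s_m$.
\end{lem}
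\begin{proof}
Let $O$ be the set of shared entries in $\Lambda\cap Z$. Their closures
are created above $s_m$, so $|O|\le kne$. At least $g(m)-e$ of the
$n$-anchors of $Z_i$ lie in $Z$. Let $y\in Z$ be the anchor of $z\in Z_i$.
Going up from $y$ in $T_\Lambda$, we reach $s_m$ or an element of $O$. As
$y$ is clean, the entries met before that are linear. So $y$ is in one of
the at most $kne+1$ blocks with these roots.

If $y=z$, then $y$ pays on $i$. Otherwise the next node towards $z$ in
$T_\Lambda$ is an entry $u\notin\Lambda$ with $\bar u=y$. The
$T_\Lambda$-path from $u$ to $z$ stays in $Z$. So it avoids $O$, and is a
path of $T$. Thus $y$ counts for $i$, and the pigeonhole principle applies.
\end{proof}

Choose such a block, and call its root the \emph{$i$-head} of $Z$. For a
shared entry $u\in Z$ define a flag by
\[ f(u)_i=\begin{cases}
 \omega&\text{if the $T$-subtree of $u$ contains the $i$-head,}\\
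 1&\text{otherwise, if this subtree contains a node paying on $i$,}\\
 0&\text{otherwise.}\end{cases} \]
Put also $f(s_m)=(\omega,\dots,\omega)$. A constant node contributes its
payment, and the parent of a shared entry $u$ contributes $f(u)$. Let
$w(v)\in(\Nat\cup\{\omega\})^k$ be the sum of the contributions in the
part of the $T$-subtree of $v$ that lies in the block of $v$. Outside open
zones, all flags and weights are $0$. For every root $u$ of a block in $Z$,
\begin{equation}\label{eq:w}
 w(u)_i\ge h_s(m)\ \text{ if $u$ is the $i$-head},\qquad
 w(u)_i\ge f(u)_i\ \text{ otherwise}.
\end{equation}
The first part is Lemma~\ref{lem:head}. For the second, a head or payment
that lies under $u$ but outside its block is recorded in the flag of a
shared entry attached to the block.

\paragraph{Types.}
A head has a flag $\omega$, but its weight may be finite. To justify the
flag we need heads of the same type in infinitely many sibling zones.
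These types depend on deeper zones, where the same problem arises. An
ultrafilter lets us make all the choices together.

Fix a non-principal ultrafilter on the indices, and say ``most'' for its
members. Define inductively when a set $X$ of nodes is \emph{large at}
$v$. This holds if $v\in X$, or $X$ is large at a child of $v$ without
index, or $X$ is large at most of the children for some opening move of $v$.

For an entry $u$, let $p(u)$ be the largest rank from $c(u)$ to $u$. By
induction on simple types we define the following. A node $v$ with state
$q'$ and stack $\kappa_1\dots\kappa_r$ has the type
\[ \tau(v)=(L(\kappa_1),R(\kappa_1))\to\dots\to
           (L(\kappa_r),R(\kappa_r))\to q', \]
where
\begin{align*}
 L(\kappa)&=[\,\tau(u) : u\text{ a linear entry of }\kappa\,],\\
 X_{\kappa,t}&=\{u : u\text{ a shared entry of }\kappa,\
                    (p(u),f(u),\tau(u))=t\},\\
 R(\kappa)&=\{t : X_{\kappa,t}\text{ is large at the node creating }\kappa\}.
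\end{align*}
The linear entries of $\kappa$ lie in one zone, so Lemma~\ref{lem:select}
gives the required bound on $L(\kappa)$.

The \emph{profile} of $s_m$ consists of:
\begin{itemize}
\item the pairs $(\kappa,t)$, with $\kappa$ created above $s_m$, such that
  $X_{\kappa,t}$ is large at $s_m$;
\item for each $i$, whether the $i$-head is $s_m$ and, if not, the pair
  $(\kappa,t)$ with the $i$-head in $X_{\kappa,t}$;
\item the pairs of counters whose heads coincide.
\end{itemize}
By Lemma~\ref{lem:head}, the nodes $s_1,s_2,\dots$ have finitely many
profiles. So most of them have the same one, and we call these nodes
\emph{typical}. A node is \emph{generic} if all indexed nodes on its path
from the root, itself included, are typical.

\begin{lem}\label{lem:generic}
Let $\kappa$ be created at a generic node, and let $t=(p,f,\sigma)$.
\begin{enumerate}
\item If $X_{\kappa,t}$ contains a generic node, then $t\in R(\kappa)$.
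\item If $t\in R(\kappa)$, then for each $m$ some generic
  $u\in X_{\kappa,t}$ has $w(u)\ge f[m]$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), go up from the generic node to the creation of $\kappa$.
Largeness passes from a child without index to its parent. It also passes
from a typical child, because $(\kappa,t)$ is then in the profile of most
siblings.

For (2), induction on the definition of largeness gives a generic
$u\in X_{\kappa,t}$: at an opening move, most children are both typical
and witnesses of largeness. If $u$ is not a head, then $w(u)\ge f$,
by~\eqref{eq:w} or because $f=0$. Otherwise $u$ is the head, in the zone
of a typical $s_{m'}$, for exactly the counters of some set $I$. Choose a
typical sibling $s_{m''}$ with $h_s(m'')\ge m$. It has the same profile.
So its zone contains some $u'\in X_{\kappa,t}$ that is the head for
exactly the counters of $I$. This $u'$ is generic, and $w(u')\ge f[m]$
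by~\eqref{eq:w}.
\end{proof}

\begin{lem}
The judgment $\emptyset;\emptyset\vdash M:q\wt0$ is derivable.
\end{lem}
\begin{proof}
Let $v$ have term $N$ and environment $\eta$. Put
$\Gamma_v(x)=(p,R(\eta(x)))$, where $p$ is the largest rank from the
creation of $\eta(x)$ to $v$. Let $\Delta_v$ contain one assumption
$x:\tau(u)$ for each linear entry $u$ with $v\in P_n(u)$, where $x$ is the
variable at $\bar u$. Write $J(v)$ for
$\Gamma_v;\Delta_v\vdash N:\tau(v)$.

Call $v'$ a \emph{successor} of $v$ if $\pa_n(v')=v$. Each $P_n(u)$ is a
path of successors from the child of $b(u)$ to $\bar u$, and variable
nodes have no successors. So if $v$ is not a variable, the sum of
$\Delta_{v'}$ over its successors is $\Delta_v$, with $x:L(\kappa)$ added
when $v$ binds $x$ to $\kappa$. Moreover $\Delta_v$ is empty when $v$ is a
shared entry or the root of a zone.

We claim the following for generic $v$ and finite $w\le w(v)$. The
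judgment $J(v)\wt w$ follows by one rule from premises $J(v')\wt w'$,
where $v'$ is a generic successor of $v$, $w'\le w(v')$, and $(*)$ holds.
In additive premises we take $w'=\min(w,w(v'))$; the inequality in the
rule then follows from the definition of $w(v)$.

\emph{Variable $x$, with child $u$.} We have $\tau(u)=\tau(v)$, and the
rank in $\Gamma_v(x)$ is $p(u)$. If $u$ is linear, then $p(u)=1$,
$\Delta_v=[x:\tau(v)]$ and $w(v)=0$, so $(\mathit{Lin})$ applies. If $u$
is shared, then $\Delta_v$ is empty and $w(v)=f(u)$, so $(\mathit{Sh})$
applies by Lemma~\ref{lem:generic}(1).

\emph{Abstraction or fixpoint.} The premise comes from the child. For
$\lambda x$, the state has not changed since the popped closure was
created, so its rank is the one in $(\mathit{Abs})$. Also $x$ is not in
$\Delta_v$, since $b(u)$ is the last binder in $V_n(\bar u)$ of the
variable at $\bar u$.

\emph{Application creating $\kappa$.} Every entry $u$ of $\kappa$ has
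$\Gamma_u=\Gamma_v\up p(u)$. The additive premises come from the child of
$v$ and the linear entries of $\kappa$. These are in the zone of $v$, so
they are generic. The flagged premises come from
Lemma~\ref{lem:generic}(2).

\emph{Constant.} Use the transition chosen by the run. Children without
index give their premises directly. For an opening move and a number $m$,
take a typical child $s_{m'}$ with $h_v(m')\ge m$. By~\eqref{eq:w}, its
weight is at least $(m,\dots,m)$.

Applying the claim repeatedly from the root builds a tree of rules. Each
of its infinite branches follows an $n$-chain, which lies on a path of the
accepting run. By $(*)$, the tree is a derivation.
\end{proof}

\subsection{Finite certificates}

A \emph{sequent} is a judgment without its weight. In a derivation for
$M$, the terms are those met by the machine, and $\Delta$ has at most $kn$
assumptions per variable. So there are finitely many sequents to consider.
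A \emph{goal} is a pair $(J,f)$ of such a sequent and a flag, with $f=0$
unless the type has rank $1$.

A \emph{fragment} is a finite nonempty tree of rule applications with some
premises left open, as goals. All flagged premises are left open. An
additive premise either has weight $0$ and is left open, or has a type of
rank $1$ and is continued. The \emph{exits} of a fragment are the pairs
$(p,G)$, where $G$ is an open goal and $p$ is the largest colour on the
way to it. A set $H$ \emph{supports} $(J,f)$ if, for each $m$, some
fragment with conclusion $J\wt f[m]$ has all its exits in $H$.

A \emph{certificate} is a graph on a set of goals, with coloured edges,
such that each goal is supported by its outgoing edges and the largest
colour on each cycle is even. Consider also the finite parity game in
which, from a goal, Eve picks a supporting set and Adam picks a pair
$(p,G)$ in it. The play sees $p$ and continues from $G$. A player who
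cannot move loses.

\begin{lem}
The judgment $\emptyset;\emptyset\vdash M:q\wt0$ is derivable iff Eve wins
from the corresponding goal, iff this goal belongs to a certificate.
\end{lem}
\begin{proof}
Take a derivation. From any judgment in it, follow the additive premises
of nonzero weight. They have colour $1$, so by K\"onig's lemma we obtain a
fragment. An occurrence of a goal $(J,f)$ thus gives a fragment for each
$m$. Some set $H$ is the set of exits for infinitely many $m$. It supports
the goal, because the weight of a conclusion can be lowered. Eve picks
$H$, and continues from an occurrence of Adam's choice in one of these
fragments. Plays follow branches of the derivation, so she wins.

If Eve wins, she has a positional winning strategy~\cite{GTW02}, and its
reachable part is a certificate. Finally, gluing the fragments provided by
a certificate gives a derivation.
\end{proof}

It remains to decide whether $H$ supports $(J,f)$. Without their weights,
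the fragments with exits in $H$ are the derivation trees of a finite
grammar. Its nonterminals are pairs of a sequent and the largest colour
seen so far. Give $(\mathit{Con})$ the value $\pay(q)$, $(\mathit{Sh})$
its flag, and the other rules the value $0$. The possible weights at a
root of rank $1$ are the finite vectors below the total value.

Call a nonterminal \emph{$i$-pumpable} if it derives a context around
itself whose value on $i$ is positive. Then $H$ supports $(J,f)$ iff a
single tree satisfies the following for all $i$:
\begin{itemize}
\item if $f_i=1$, its value on $i$ is positive;
\item if $f_i=\omega$, its value on $i$ is $\omega$ or it contains an
  $i$-pumpable nonterminal.
\end{itemize}
For sufficiency, insert the contexts repeatedly. For necessity, take a
tree with a large finite value on $i$, and always descend to the child of
largest value. The value drops many times, so some nonterminal repeats
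with a drop in between. For fixed $k$, the criterion is checked in time
polynomial in the grammar, by reachability and emptiness tests.

For fixed $k$ and $n$, the number of types refining a simple type of order
$j$ is $j$-fold exponential. Variables in $\Gamma$ have order less than
$n$. So the number of goals and the size of the grammars are $n$-fold
exponential. Support is monotone in $H$. Hence Eve's winning region is
the usual nested fixpoint for parity games~\cite{GTW02} of the operator
\[ (X_p)_p\ \longmapsto\
   \bigl\{G : \{(p,G') : G'\in X_p\}\text{ supports }G\bigr\}. \]
With $K$ goals and $r$ ranks, it needs $K^{O(r)}$ evaluations. This is
still $n$-fold exponential, and Theorem~\ref{thm:main} is proved.

\section{The scope of the theorem}\label{sec:limits}

We first show that recursion through zones adds expressive power. We then
show that a different way of counting is undecidable.

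\subsection{Beyond stratified properties}

A \emph{counting test} is a nondeterministic top-down automaton whose runs
label a finite prefix of a tree. Its states carry vectors in $\{0,1\}^k$,
$k\ge1$. It holds if, for each $m$, some run has a sum of at least $m$ in
all coordinates. A \emph{round} adds to each label the truth value, in the
subtree, of an MSO sentence or a counting test. A property is
\emph{stratified} if it is determined by the root label after a fixed
finite sequence of rounds. All \msou\ properties are
stratified~\cite[Section~3]{Par20b}, and the algorithm of~\cite{BP24}
proceeds in rounds of the same kind.

\begin{prop}\label{prop:strict}
Some U-parity automaton with one counter recognizes a property that is not
stratified.
\end{prop}
\begin{proof}
Fix bits $\beta_1\beta_2\dots$ with arbitrarily long blocks of both
values, and a number $N\ge1$. Let $T_0$ and $F_0$ be leaves $\top$ and
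$\bot$. The \emph{combs of level $j+1$} are the trees
\[ C^\epsilon_p=c(a^\ell e,\ t,\ C^\epsilon_{p+1})
   \qquad(\epsilon\in\{0,1\},\ p\ge1). \]
The \emph{tooth} $t$ is $T_j$ if $\beta_p=1$, and $F_j$ otherwise. The
\emph{chain} $a^\ell e$ has $\ell=pN$ if $\beta_p=\epsilon$, and $\ell=N$
otherwise. Put $T_{j+1}=C^1_1$ and $F_{j+1}=C^0_1$.

From its initial state, the automaton accepts $\top$, rejects $\bot$, and
at $c$ opens a zone in the third child. The zone walks along the spine. At
some node it pays for the whole chain and restarts in the tooth. By
induction, the automaton accepts all $T_j$ and no $F_j$, whatever $N$ is.

Fix a sequence of rounds. Counting tests fail on finite trees, so the
label of the root of $a^\ell e$ is ultimately periodic in $\ell$ after each
round. By pumping, we can choose $N$ so that the following holds before
each round for the chains $a^{pN}e$, $p\ge1$. They have the same MSO
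theory up to the quantifier rank used. They admit runs with the same
starting states and the same sets of positive coordinates. Finally, a long
enough run on one of them extends to any longer one without decreasing its
sum.

We show that after each round, for all large $j$, the combs of level $j$
have the same root label. This proves the proposition. Suppose it holds
for $j\ge j_0$ before a round. Then the spines of each such level carry a
single label.

Consider an MSO round. For $j\ge j_0$, the labelled trees $T_j$ and $F_j$
differ only in their chains. By the composition theorem for MSO they have
the same theory, and then so do all combs of level $j+1$.

Consider a counting round. Let $G(t)$ be the set of pairs $(q,f)$ such
that, for each $m$, some run on $t$ from $q$ has sum at least $f[m]$. Let
$f$ have $i$ coordinates $\omega$, and let $(q,f)\in G(C^\epsilon_p)$ at a
level $j+1\ge j_0$. Assume that $G(T_j)$ and $G(F_j)$ agree on flags with
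fewer than $i$ coordinates $\omega$. If $p'\ne p$, assume that they also
agree on flags with $i$ of them. We claim that
$(q,f)\in G(C^{\epsilon'}_{p'})$.

Take $m$ so large that any run from $q'$ on a tooth with sum at least
$f'[m]$ implies that $(q',f')$ is in $G$ of this tooth. Take a run on
$C^\epsilon_p$ with sum at least $f[m^2]$. Assign to each
$\omega$-coordinate one reason for being large: it is positive on at least
$m$ spine nodes, chains or teeth; or one tooth contributes at least $m$; or
one chain does.

If no coordinate is assigned to a chain, copy the run on the spine to
$C^{\epsilon'}_{p'}$. Our assumptions provide runs on the chains and teeth
that keep positive coordinates positive, and assigned coordinates at least
$m$. Otherwise each tooth is assigned fewer than $i$ coordinates, so $T_j$
and $F_j$ are interchangeable. For large $m$, a state repeats on the spine
before the first assigned chain. Repeat this loop so as to shift all
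assigned chains into a distant block of $C^{\epsilon'}_{p'}$ where
$\beta=\epsilon'$. The chains there are longer, and we complete the run as
before. In both cases the sum is at least $f[m]$, proving the claim.

By induction on $i$, with $p=p'=1$, the sets $G(T_j)$ and $G(F_j)$ agree
on flags with at most $i$ coordinates $\omega$ when $j\ge j_0+i$. One more
use of the claim shows that all combs of a level $j>j_0+k$ have the same
set $G$.
\end{proof}

\subsection{Counting along the worst path}

Take the signature with binary $\max$ and $\min$, unary $s$, and a leaf
$0$. Finite trees evaluate to numbers, with $s$ the successor. For any
tree $t$, let $\val(t)\in\Nat\cup\{\infty\}$ be the supremum of the values
of its finite truncations, where removed subtrees and $\Omega$ count as
$0$. Then $\val(t)\le N$ iff the player choosing at $\min$ nodes can keep
the number of $s$'s at most $N$ on every path. So $\val(t)<\infty$ is
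acceptance by a fixed alternating B-automaton in the sense of~\cite{BCCP},
with one counter, no reset, and a trivial parity condition.

\begin{thm}\label{thm:undec}
From a two-counter machine one can compute a closed term $M$ of type $o$
and order $2$ such that $\val(\BT(M))<\infty$ iff the machine halts.
\end{thm}
\begin{proof}
We go from machines to finite linear orders, then to finite sets of pairs
of numbers, and then to terms.

\emph{Linear orders.} Add a third counter that is incremented after every
instruction, so that the machine halts iff its counters stay bounded. We
use predicates $P$, each with one clause
$P(\vec z)\Rightarrow\forall u.\varphi_P$ or
$P(\vec z)\Rightarrow\exists u.\varphi_P$:
\begin{align*}
 \mathit{Zero}(z)&\Rightarrow\forall u.\ z\le u,\\
 \mathit{Succ}(z,z')&\Rightarrow\forall u.\ z<z'\wedge(u\le z\vee z'\le u),\\
 \mathit{Start}&\Rightarrow\exists u.\ \mathit{Zero}(u)\wedge C_{q_0}(u,u,u).
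\end{align*}
An increment, and a test with decrement, of the first counter give
respectively
\begin{align*}
 C_q(\vec z)&\Rightarrow\exists u.\
    \mathit{Succ}(z_1,u)\wedge C_{q'}(u,z_2,z_3),\\
 C_q(\vec z)&\Rightarrow\exists u.\
    (\mathit{Zero}(z_1)\wedge C_{q'}(\vec z))\vee
    (\mathit{Succ}(u,z_1)\wedge C_{q''}(u,z_2,z_3)).
\end{align*}
The other counters are treated alike, and the halting state has
$C_q(\vec z)\Rightarrow\forall u.\,u\le u$. The machine halts iff these
clauses and $\mathit{Start}$ can be satisfied on a finite nonempty linear
order.

\emph{Sets of pairs.} Replace each variable $z$ by a pair $(z^1,z^2)$ of
numbers. Introduce unknown sets $S\subseteq\Nat^2$ and $X_P$. Define
$\widehat\varphi$ by replacing $z\le y$ with $S(z^1,y^2)$, and $z<y$ with
$S(z^1+1,y^2)$. Replace $P(\vec z)$ with $X_P(\vec z)$ if $P$ is
universal, and with $X_P(\vec z,0,0)$ if $P$ is existential. A
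\emph{solution} has $S$ finite, satisfies
$S(0,0)\wedge\widehat{\mathit{Start}}$, and satisfies for all $u\in S$ and
all other arguments
\begin{align}
 X_P(\vec z)&\Rightarrow\widehat\varphi_P(\vec z,u),\label{eq:all}\\
 X_P(\vec z,x,y)&\Rightarrow S(x,y)\wedge\bigl(X_P(\vec z,u^1+1,y)\vee
   X_P(\vec z,x,u^2+1)\vee\widehat\varphi_P(\vec z,u)\bigr),\label{eq:ex}
\end{align}
for universal and existential $P$ respectively.

Suppose the clauses and $\mathit{Start}$ hold on $\{0,\dots,l\}$. Code $a$
by $(a,l-a)$, and put $S=\{(x,y):x+y\le l\}$. For universal $P$, let $X_P$
be the downward closure of the codes of the tuples of $P$. For existential
$P$, use the tuples $(\vec a,b)$ satisfying $\varphi_P$ instead. If
$\varphi$ holds of a tuple, then $\widehat\varphi$ holds of its code and
of everything below it. Every $u\in S$ is below a code, so~\eqref{eq:all}
holds. For~\eqref{eq:ex}, let $(\vec z,x,y)$ be below the code of
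$(\vec a,b)$. Either $u^1<b$, or $u^2<l-b$, or $u$ is the code of $b$.
These cases give the three disjuncts. So there is a solution in which all
sets are finite.

Conversely, take a solution, and order the maximal elements of $S$ by
their first coordinate. By maximality of $y$, $S(z^1,y^2)$ implies
$z\le y$, and $S(z^1+1,y^2)$ implies $z<y$. Interpret each $P(\vec z)$ by
its translation. Then $\widehat\varphi$ implies $\varphi$, so the
universal clauses hold. Suppose $X_P(\vec z,0,0)$ for an existential $P$.
By~\eqref{eq:ex}, the pairs $(x,y)$ with $X_P(\vec z,x,y)$ lie in $S$.
Take a maximal such pair, and a maximal $u\in S$ above it. The first two
disjuncts of~\eqref{eq:ex} fail, so $\varphi_P(\vec z,u)$ holds. Hence a
solution exists iff the machine halts.

\emph{Terms.} Write the implications as
$X_i(\vec z)\Rightarrow\Phi_i(\vec z,u)$. Read formulas as terms, with
$\max$ for $\wedge$, $\min$ for $\vee$, and $s$ for $+1$. The unknowns $S$
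and $X_i$ become variables of types $o\to\dots\to o$. Let $I$ be the term
for $S(0,0)\wedge\widehat{\mathit{Start}}$, and let $\vec0$ be the tuple
of terms $\lambda\vec z.0$. Define
\begin{align*}
 X_i'&=\lambda\vec z.\max(X_i\,\vec z,\ \Phi_i),\\
 W&=YW.\,\lambda\vec X S.\ \max\Bigl(0,\ I,\
   W\,\vec0\,\bigl(\lambda u^1u^2.\max(S\,u^1u^2,\ W\vec X'S)\bigr)\Bigr),\\
 M&=W\,\vec0\,(\lambda xy.\max(x,y)).
\end{align*}
The term $M$ has order $2$. For $N\in\Nat$, interpret it in the model of
monotone functions over $\{0,\dots,N+1\}$, with $s$ truncated at $N+1$ and
$Y$ the least fixpoint. By the approximation theorem~\cite{AC98}, the
value of $M$ is the supremum of the values of the finite truncations of
$\BT(M)$. It is therefore $\min(\val(\BT(M)),N+1)$. Call a value
\emph{small} if it is at most $N$.

Suppose there is a solution with all sets finite, and let $N$ bound their
coordinates. Call arguments $\vec X,S$ \emph{good} if each function is
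small on the corresponding set. We show by induction that every finite
approximant of $W$ is small on good arguments. The constant $0$ is. For
good $\vec X,S$, the value of $I$ is small. For $u$ in the set $S$ of the
solution, the implications show that $\vec X',S$ are good. So by induction
the outer recursive call has good arguments too, and is small. Hence $M$
is small.

Suppose now that $M$ is small for some $N$. The model is finite. Choose a
maximal function $S\ge\max$ such that $W\,\vec0\,S$ is small. Then choose
a maximal $\vec X$ such that $W\vec XS$ is small. The outer recursive call
in $W\vec XS$ is $W\,\vec0\,S'$, where
\[ S'(u)=\max(S(u),\ W\vec X'S). \]
It is small and $S'\ge S$, so $S'=S$. Thus whenever $S(u)$ is small, so is
$W\vec X'S$. As $\vec X'\ge\vec X$, we get $\vec X'=\vec X$, that is,
$\Phi_i(\vec z,u)\le X_i(\vec z)$. Also $I$ is small. So the sets on which
$S$ and the $X_i$ are small, with arguments truncated at $N+1$, satisfy
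all the requirements. The first set is finite because $S\ge\max$. They
form a solution, and the machine halts.
\end{proof}

Order $2$ is optimal, since schemes of order $1$ are safe and so fall
under~\cite{BCCP}.

Let $t_j$ be the finite tree obtained from $M$ by unfolding $W$ to depth
$j$ and using $\lambda\vec XS.0$ beyond. Then
$\val(\BT(M))=\sup_j\val(t_j)$. Each $t_j$ arises from $\BT(M)$ by
replacing subtrees $\max(0,\dots)$ with $0$. So $\val(\BT(M))=\infty$ iff,
reading $\max$ as a choice, one can choose finite trees with arbitrarily
many $s$'s on \emph{every} branch.

This is the diagonal problem for trees of~\cite{BCCP}, where it is
expressed in weak cost MSO. It is also expressed by a single opening move,
if the gain of a zone is redefined as the least sum along a maximal path.
With that definition, acceptance is not recursively enumerable, so no
sound and complete type system for it has finite checkable certificates.
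We also obtain a counterpart to Example~\ref{ex:aut}.

\begin{cor}
It is undecidable whether the B\"ohm tree of a given term has an infinite
branch whose blocks of $a$'s have bounded length.
\end{cor}
\begin{proof}
Obtain $K^*$ from a term $K$ by replacing $o$ with $(o\to o)\to o\to o$,
and the constants with
\begin{align*}
 0^*&=\lambda cy.\,c(b(y)), & s^*&=\lambda tcy.\,t\,(\lambda z.a(cz))\,y,\\
 {\max}^*&=\lambda tt'cy.\,t\,c\,(t'c\,y), &
 {\min}^*&=\lambda tt'cy.\,\br(t\,c\,y,\ t'c\,y).
\end{align*}
Let $t$ be a finite tree. By induction, the branches of
$t^*(\lambda z.a^iz)\,y$ correspond to the ways of resolving the $\min$
nodes of $t$. Apart from $\br$ nodes between blocks, they read
$a^{i+l_1}b\cdots a^{i+l_r}b\,y$, where $l_1,\dots,l_r$ count the $s$'s on
the remaining paths. Write $W=YW.B$, and consider
\[ \Bigl(YG.\,\lambda w.\ (w\,\vec0\,(\lambda xy.\max(x,y)))^*\,
   (\lambda z.z)\,\bigl(G((\lambda W.B)^*w)\bigr)\Bigr)\,
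   (\lambda\vec XS.0)^*. \]
A branch of its tree concatenates one such word, with $i=0$, for each of
$t_0,t_1,\dots$. So some branch has bounded blocks iff
$\sup_j\val(t_j)<\infty$.
\end{proof}

\section{Conclusions}

The correspondence between typing and acceptance extends to automata in
which unboundedness tests take part in the recursion. Besides ranks, it
needs a bounded number of linear assumptions per argument, and three-valued
flags on the other assumptions. It does not extend to B-automata or to
weak cost MSO. By the last corollary, it also fails for weak MSO+U with
path quantifiers, although that logic has a decidable satisfiability
problem~\cite{Boj14}.

We leave two questions open. In our automata the recursion passes only
through positive unboundedness tests; negated ones are available in
stratified form, by reflection. We do not know whether both kinds can
share one recursion. We also do not know whether the type system is the
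logical form of a finitary model, as is the case for weak automata
in~\cite{SW17}.

\end{document}
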